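\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}{\itshape}{\thesubsection}{1em}{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Nonuniqueness for waves with convex Preisach hysteresis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Strong solutions of the wave equation with hysteresis are known to be unique if the constitutive operator is of Prandtl-Ishlinskii type. We prove that in three or more space dimensions, no other smooth Preisach operator has this property in its convexity range. For each of them there is an arbitrarily small force which produces infinitely many shock-free strong solutions from the state of rest. The proof combines a parametric resonance caused by the memory with a convexity estimate between consecutive turning surfaces.
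\end{abstract}

\section*{Introduction}

Convexity of hysteresis loops is known to prevent the formation of shocks in hyperbolic equations. The aim of this paper is to show that in three or more space dimensions, it does not make the solution unique.

We study the equation
\begin{equation}\label{e0}
(u + G[u])_{tt} - \Delta u = f(x,t)
\end{equation}
for $x$ in a nonempty open set $\Omega\subset\R^N$ and $t\in(0,T)$, where $G$ is a \emph{Preisach operator} and $f$ is a given force. Equations of this form arise in plasticity, ferromagnetism, and ferroelectricity, see \cite{book,vis}. The medium is initially at rest and has no memory of earlier loading, and we prescribe
\begin{equation}\label{e1}
u = 0 \ \text{ on } \partial\Omega\times(0,T), \qquad u = (u+G[u])_t = 0 \ \text{ for } t=0.
\end{equation}

The theory of strong solutions to \eqref{e0} is due to Krej\v c\'{\i} \cite{k86,k93,book}. A Preisach operator with a smooth positive density has a \emph{convexity range} $[-U,U]$, in which its loops are convex. As long as $u$ stays in this range, a second order energy inequality gives an a~priori bound for $u_t$ and $\nabla u$ in $L^\infty(0,T;L^2(\Omega))$ in terms of the norm of $f$ in $L^1(0,T;L^2(\Omega))$. For $N=1$ this leads to global strong solutions, and even the Riemann problem has a unique self-similar locally Lipschitz solution \cite{riem}. Weak solutions exist in every dimension and without convexity, as shown by Visintin \cite{vis}.

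Much less is known about uniqueness. It holds if $G$ is a \emph{Prandtl-Ishlinskii operator}, because these operators satisfy a monotonicity inequality. For other Preisach operators the inequality contains an error term which can be controlled only if one of the solutions is more regular than the a~priori bound guarantees. The $L^1$ methods which give uniqueness for scalar first order equations with Preisach hysteresis, see \cite{bamo}, do not apply to \eqref{e0}. To our knowledge, it has remained open whether convexity is sufficient for uniqueness. We give a negative answer for every $N\ge3$, and show that the Prandtl-Ishlinskii case is the only exception.

The mechanism can be described informally as follows. Let the force drive the medium rapidly around a fixed hysteresis loop. A small slow wave superposed on this motion feels a stiffness which, unless $G$ is of Prandtl-Ishlinskii type, depends on the position on the loop. Since $G$ is rate-independent, we are free to decide where on the loop the medium spends most of its time. The mean stiffness can thus be modulated, and the slow wave grows by parametric resonance. We repeat this on the time scales $2^n$, $n=0,-1,-2,\dots$, and obtain a wave which grows out of zero.

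The idea of deriving nonuniqueness from the instability of a self-similar solution comes from fluid mechanics, see Jia and \v Sver\'ak \cite{js} and, for forced equations, Vishik \cite{vishik} and Albritton, Bru\'e, and Colombo \cite{abc}. Parametric resonance on a sequence of scales was used for linear hyperbolic equations by Colombini, Jannelli, and Spagnolo \cite{cjs}. The specific difficulty here is that $G$ is not smooth. The equation changes whenever $u_t$ changes sign, and this happens on free surfaces which accumulate at the initial time. Convexity is what allows us to cross any number of these surfaces without a loss in the highest derivatives.

The text is organized as follows. Section~\ref{sec:stat} contains the hypotheses and the main Theorem~\ref{t1}. The oscillations which we perturb are introduced in Section~\ref{sec:ref}. In Section~\ref{sec:est} we estimate the perturbations and prove that some of them grow. The solutions are assembled in Section~\ref{sec:proof}, where we also prove the uniqueness statements.

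\section{Statement of the problem}\label{sec:stat}

\begin{definition}\label{dpr}
For $u\in W^{1,1}(0,T)$ with $u(0)=0$ and for $r>0$, let $\xi^r\in W^{1,1}(0,T)$ be the output of the \emph{play operator}, that is, the solution of
\begin{equation}\label{play}
|u-\xi^r|\le r,\qquad \xi^r_t\,(u-\xi^r-y)\ge0\ \text{ a.\,e. } \ \forall y\in[-r,r],\qquad \xi^r(0)=0 .
\end{equation}
The \emph{Preisach operator} with density $\rho$ is given by
\[
G[u](t)=\int_0^\infty\!\!\int_0^{\xi^r(t)}\rho(r,v)\dd v\dd r .
\]
It is a \emph{Prandtl-Ishlinskii operator} if $\rho$ does not depend on $v$. For functions of $(x,t)$, the operator acts at each $x$ separately.
\end{definition}

We use the following elementary facts, see \cite[Chapter~II]{book}. We have $|\xi^r_t|\le|u_t|$ a.\,e. The function $r\mapsto\xi^r(t)$ is Lipschitz continuous with constant $1$ and vanishes for $r\ge\max_{[0,t]}|u|$. If $u$ is monotone on $[t',t]$, then
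\begin{equation}\label{upd}
\xi^r(t)=\min\{u(t)+r,\max\{u(t)-r,\xi^r(t')\}\}.
\end{equation}
For inputs with $|u|\le U$, only the values of $\rho$ in the triangle $D_U=\{(r,v): r\ge0,\ r+|v|\le U\}$ are therefore relevant.

\begin{hypothesis}\label{hyp}
The number $U>0$ and the density $\rho\in C^\infty(D_U)$ satisfy
\[
2U\rho_1<\rho_0,\qquad\text{where }\ \rho_0=\min_{D_U}\rho,\quad \rho_1=\max_{D_U}|\rho_v| .
\]
\end{hypothesis}

This is the usual condition for $[-U,U]$ to be a convexity range. It holds for small $U$ whenever $\rho$ is smooth and $\rho(0,0)>0$. The restriction of $G$ to this range is a Prandtl-Ishlinskii operator if and only if $\rho_1=0$.

\begin{definition}\label{dsol}
Let $f\in L^1(0,T;L^2(\Omega))$. A \emph{strong solution} of \eqref{e0}--\eqref{e1} is a function
\[
u\in W^{1,\infty}(0,T;L^2(\Omega))\cap L^\infty(0,T;W^{1,2}_0(\Omega))
\]
such that $|u|\le U$ a.\,e., $u(\cdot,0)=0$, and for a.\,e. $t\in(0,T)$
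\begin{equation}\label{es}
(u+G[u])_t-\Delta\int_0^t u\dd t'=\int_0^t f\dd t'\quad\text{in } L^2(\Omega).
\end{equation}
\end{definition}

Our main result reads as follows.

\begin{theorem}\label{t1}
Let Hypothesis~\ref{hyp} hold, and let $N\ge3$ and $T>0$.
\begin{itemize}
\item[{\rm(i)}] If $\rho_1>0$, then there exists $f$ with arbitrarily small norm in $L^1(0,T;L^2(\Omega))$ for which Problem \eqref{e0}--\eqref{e1} has infinitely many strong solutions. For some $x_*\in\Omega$, $t_*\in[0,T)$, and $C>0$, the force and these solutions vanish outside the cone $|x-x_*|\le80(t-t_*)$, and inside the cone they satisfy
\begin{equation}\label{rate}
|u_t|+|\nabla u|\le\frac{C}{t-t_*},\qquad |f|\le\frac{C}{(t-t_*)^2}.
\end{equation}
If $\Omega=\R^N$ or if $T$ is small, we can take $t_*=0$.
\item[{\rm(ii)}] If $\rho_1=0$, then for every $f\in L^1(0,T;L^2(\Omega))$ there is at most one strong solution. If $\rho_1>0$ and a strong solution satisfies $|u_t|\le h(t)+c/t$ a.\,e. with $h\in L^1(0,T)$ and $0\le c<2\rho_0/\rho_1$, then it is the only one.
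\end{itemize}
\end{theorem}

The new statement is (i). Part (ii) follows from the standard monotonicity argument, and we include it to show that (i) is sharp in two respects: the condition $\rho_1>0$ is necessary, and the bound for $u_t$ in \eqref{rate} cannot hold with a small constant. Part (i) applies, for instance, to the densities $\rho(r,v)=\alpha(r)\ex^{-v^2}$ with smooth $\alpha>0$, however small $U$ is.

The solutions in (i) are continuously differentiable away from the vertex of the cone, so that there are no shocks on which an admissibility condition could be imposed. By \eqref{rate}, they belong to $W^{1,p}(\Omega\times(0,T))$ for all $p<N+1$. The force belongs to $L^p(0,T;L^2(\Omega))$ for all $p<2$ if $N=3$, and for $p=\infty$ if $N\ge4$. The construction can be carried out for $N\le2$ as well, but then \eqref{rate} no longer gives $f\in L^1(0,T;L^2(\Omega))$. We make no claim about uniqueness of strong solutions in these dimensions, or for the unforced equation with nonzero initial data.

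\section{Reference oscillations}\label{sec:ref}

We assume $\rho_1>0$ until the proof of Theorem~\ref{t1}\,(ii), and we extend $\rho$ to a smooth function on $\R^2$. For $\sigma\in\{+1,-1\}$ and $u,p\in\R$ put $h=\sigma(u-p)/2$ and
\begin{gather*}
b_\sigma(u,p)=1+\int_0^h\rho(r,u-\sigma r)\dd r,\qquad
c_\sigma(u,p)=b_{-\sigma}(p,u)=1+\int_0^h\rho(r,p+\sigma r)\dd r,\\
E_\sigma(u,p)=\int_p^u b_\sigma(v,p)\dd v .
\end{gather*}
The function $E_\sigma(\cdot,p)$ describes the ascending ($\sigma=+1$) or descending ($\sigma=-1$) branch of $u+G[u]$ which starts at the turning value $p$. Differentiation gives
\begin{equation}\label{der}
\begin{gathered}
\partial_pE_\sigma=-c_\sigma,\qquad \partial_uc_\sigma=\frac\sigma2\,\rho\Big(h,\frac{u+p}2\Big),\\
\partial_ub_\sigma=\partial_uc_\sigma+\int_0^h\rho_v(r,u-\sigma r)\dd r .
\end{gathered}
\end{equation}
Hypothesis~\ref{hyp} thus yields the convexity property
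\begin{equation}\label{conv}
b_\sigma\ge1,\quad \sigma\,\partial_ub_\sigma\ge\frac{\rho_0}2-U\rho_1>0
\qquad\text{for } |u|,|p|\le U,\ \ \sigma(u-p)\ge0 .
\end{equation}

All our inputs will be of the following special form, for which only the last turning value has to be remembered.

\begin{lemma}\label{lmem}
Let $u$ be absolutely continuous, let $u=0$ on $[0,s_0]$, and let $u$ be monotone on each of finitely many consecutive intervals $[s_i,s_{i+1}]$. Assume that $u(s_i)=-\sigma_iA_i$, where the signs $\sigma_i$ alternate, and the sequence $A_i\in[0,U]$ is first nondecreasing and then nonincreasing. Then a.\,e. in $(s_i,s_{i+1})$ we have
\begin{equation}\label{Gt}
G[u]_t=u_t\int_0^{h}\rho(r,u-\sigma_ir)\dd r,\qquad h=\max\Big\{\frac{A_i+\sigma_iu}2,\ \sigma_iu\Big\}.
\end{equation}
In particular, if $A_{i+1}\le A_i$, then $(u+G[u])_t=E_{\sigma_i}(u,u(s_i))_t$ in this interval.
\end{lemma}

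\begin{proof}
We show by induction that $\xi^r(s_i)=-\sigma_i(A_i-r)$ for $r\le A_i$. There is nothing to prove for $i=0$. Let the formula hold for some $i$, and let for example $\sigma_i=+1$. By \eqref{upd}, at a time $t\in(s_i,s_{i+1})$ we have $\xi^r(t)=u(t)-r$ if $u(t)-r>\xi^r(s_i)$, and the other plays have not moved. For $r\le A_i$ this condition means $r<(A_i+u(t))/2$. For $r\ge A_i$ we have $\xi^r(s_i)\ge A_i-r$ by Lipschitz continuity in $r$, so that the condition fails as long as $u(t)\le A_i$. If $u(t)>A_i$, then $A_{i+1}>A_i$, hence $A_i=\max_{[0,s_i]}|u|$ and $\xi^r(s_i)=0$ for $r\ge A_i$. The condition then means $r<u(t)$. In all cases the moving plays are those with $r<h$, which gives \eqref{Gt}. At $t=s_{i+1}$ we have $h\ge A_{i+1}$, and the induction step follows.
\end{proof}

For an amplitude $a\in(0,U)$ we define
\begin{equation}\label{defm}
B_\sigma=b_\sigma(\sigma a,-\sigma a),\qquad
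m_\sigma(u)=\frac{c_\sigma(u,-\sigma a)}{B_{-\sigma}\,b_\sigma(u,-\sigma a)}>0\quad\text{for } u\in[-a,a].
\end{equation}
The function $m_\sigma$ is the stiffness mentioned in the Introduction. The assumption $\rho_1>0$ is used only in the next lemma.

\begin{lemma}\label{lamp}
There exists $a\in(0,U)$ such that at least one of the functions $m_{\pm1}$ is not constant.
\end{lemma}

\begin{proof}
Assume the contrary. Since $b_\sigma(p,p)=c_\sigma(p,p)=1$, we then have $b_\sigma(u,-\sigma a)=c_\sigma(u,-\sigma a)$ for both signs and all $|u|<a<U$. By \eqref{der},
\[
\int_0^{(a+\sigma u)/2}\rho_v(r,u-\sigma r)\dd r=0 .
\]
Differentiating in $a$, we find that $\rho_v(h,\sigma(h-a))=0$ for $0<h<a<U$. These points are dense in $D_U$, so that $\rho_1=0$, which is a contradiction.
\end{proof}

We fix this value of $a$ from now on.

\begin{definition}\label{dstr}
A \emph{stroke} of direction $\sigma$ on an interval $[t_0,t_1]$ is a function
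\begin{equation}\label{str}
\bar u(x,t)=V(t)+\beta(t)\cos(\eta\cdot x+\theta),\qquad E_\sigma(V(t),\bar p)=\int_{t_0}^tg(t')\dd t',\qquad \bar p=-\sigma a,
\end{equation}
with $\eta\in\R^N$, a phase $\theta\in[0,2\pi]$, and smooth functions $g,\beta$ such that
\begin{itemize}
\item[{\rm(a)}] $\sigma g>0$ in $(t_0,t_1)$, and $g(t)=f_i\,(t-t_i)$ near $t_i$ with constants $f_i\ne0$, $i=0,1$;
\item[{\rm(b)}] $\int_{t_0}^{t_1}g\dd t=E_\sigma(\sigma a,-\sigma a)$, that is, $V(t_1)=\sigma a$;
\item[{\rm(c)}] $\beta$ has compact support in $(t_0,t_1)$, and $|\beta'|<|V'|$ in $(t_0,t_1)$.
\end{itemize}
The stroke is \emph{homogeneous} if $\beta=0$. Its \emph{force} is $\bar f=E_\sigma(\bar u,\bar p)_{tt}-\Delta\bar u$.
\end{definition}

Formula \eqref{str} defines $\bar u$ as a smooth function with bounded derivatives on a slightly larger time interval. We have $\sigma\bar u_t>0$ in $(t_0,t_1)$. Near $t_i$, the function $\bar u$ is independent of $x$, and $\bar f=f_i$.

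We also need strokes which run from $-\sigma a'$ to $\sigma a''$, where $|a'-a|\le d$, $|a''-a|\le d$, and $d$ is small. To obtain them, we put $\bar p=-\sigma a'$ in \eqref{str}, and add to $g$ the multiple of a fixed bump function supported in $(t_0,t_1)$ for which $V(t_1)=\sigma a''$. We say that the stroke is \emph{detuned} by at most $d$. It depends smoothly on $a',a''$, and the constants $f_i$ do not change.

Let $\bar b=b_\sigma(\bar u,\bar p)$ and $\bar c=c_\sigma(\bar u,\bar p)$. For a stroke which is not detuned, we linearize the equation $E_\sigma(u,p)_{tt}-\Delta u=\bar f$ with respect to both $u$ and $p$. This gives the problem
\begin{equation}\label{lin}
(\bar bw-\bar c\mu)_{tt}=\Delta w,\qquad w(\cdot,t_0)=\mu,\quad w_t(\cdot,t_0)=q
\end{equation}
with data $z=(\mu(x),q(x))$. The \emph{linear operator of the stroke} is
\[
Lz=(w,\bar bw_t)(\cdot,t_1).
\]
Since \eqref{lin} is a linear wave equation with smooth coefficients and source $\bar c_{tt}\mu$, the operator $L$ is bounded in $H^1(\R^N)\times L^2(\R^N)$ uniformly in $\theta$, and the speed of propagation is at most $1$. In terms of $y=\bar bw-\bar c\mu+B_{-\sigma}\mu$, the equation reads
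\begin{equation}\label{liny}
y_{tt}=\Delta\Big(\frac{y-y(\cdot,t_0)}{\bar b}+m_\sigma(\bar u)\,y(\cdot,t_0)\Big).
\end{equation}
Note that $\bar b=\bar c=1$ at $t_0$, that $\bar b=B_\sigma$, $\bar c=B_{-\sigma}$ at $t_1$, and that $\bar b_t=\bar c_t=0$ at both ends. Hence $(y,y_t)=(B_{-\sigma}\mu,q)$ at $t_0$, and $(y,y_t)=(B_\sigma w,\bar bw_t)$ at $t_1$. When we compose the linear operators of strokes of alternating directions, the functions $y$ and $y_t$ are therefore continuous in time.

\section{Estimates for the perturbations}\label{sec:est}

In Subsections~\ref{sec:one} and~\ref{sec:conv} we solve the nonlinear problem near a single stroke. In Subsections~\ref{sec:res} and~\ref{sec:freq} we find a sequence of strokes which amplifies linear waves, and in Subsection~\ref{sec:orb} we transfer this growth to the nonlinear problem.

We fix the integers $\ell=N+5$ and $s=2\ell-2$. The symbol $\partial^\alpha$ always denotes a derivative in $x$. For $z=(\mu,q)$ and $k\ge1$ we use the norm of $H^k(\R^N)\times H^{k-1}(\R^N)$ given by
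\[
\|z\|_k^2=\int_{\R^N}|z|_k^2\dd x,\qquad
|z|_k^2=|\mu|^2+\sum_{|\alpha|\le k-1}\big(|\partial^\alpha\nabla\mu|^2+|\partial^\alpha q|^2\big).
\]

\subsection{Solution between two turning surfaces}\label{sec:one}

A pair $z=(\mu,q)$ will describe a perturbed turning point: $\mu$ changes the turning value, and $q$ changes the turning time.

\begin{proposition}\label{pone}
For every stroke and every $R>0$ there exist $\delta_0>0$ and $C>0$, independent of $\theta$, with the following property. Let the stroke be detuned by at most $d\le\delta_0$. Let $z=(\mu,q)$ be smooth and vanish for $|x|\ge R$, and let $\delta:=\|z\|_s\le\delta_0$. Then there exist a smooth pair $z'=(\mu',q')$ and a smooth function $u$ on the closed region $Q$ between the surfaces
\[
\Sigma_0=\{t=t_0-q(x)/f_0\},\qquad \Sigma_1=\{t=t_1-q'(x)/f_1\}
\]
such that
\begin{gather}
E_\sigma(u,\bar p+\mu)_{tt}-\Delta u=\bar f,\qquad \sigma u_t\ge0\qquad\text{in } Q,\label{nl}\\
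u=\bar p+\mu,\ \ u_t=0\ \text{ on }\Sigma_0,\qquad u=V(t_1)+\mu',\ \ u_t=0\ \text{ on }\Sigma_1.\label{nlb}
\end{gather}
For $|x|\ge R+2(t_1-t_0)$ we have $u=\bar u$ and $z'=0$. Moreover,
\begin{align}
\|u-\bar u\|_{C^\ell(Q)}+\|z'\|_{C^{\ell-1}(\R^N)}&\le C\delta,\label{low}\\
\|z'-Lz\|_1&\le C\delta(\delta+d).\label{quad}
\end{align}
\end{proposition}

\begin{proof}
We write $w=u-\bar u$, $b=b_\sigma(u,\bar p+\mu)$, and we denote by $b_u$, $\bar b_u$ the corresponding values of $\partial_ub_\sigma$. The equation in \eqref{nl} is equivalent to
\begin{equation}\label{eqw}
bw_{tt}-\Delta w=F:=-(b-\bar b)\bar u_{tt}-b_u(\bar u_t+w_t)^2+\bar b_u\bar u_t^2 .
\end{equation}
Here $F$ is a smooth function of $(x,t,\mu,w,w_t)$ which vanishes for $\mu=w=w_t=0$. Put $\tau=-q/f_0$ and $\tilde w(x,t)=w(x,t+\tau(x))$. The problem with data on $\Sigma_0$ becomes
\begin{equation}\label{flat}
\begin{gathered}
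(b-|\nabla\tau|^2)\tilde w_{tt}+2\nabla\tau\cdot\nabla\tilde w_t-\Delta\tilde w+\tilde w_t\Delta\tau=F,\\
\tilde w(\cdot,t_0)=\bar p+\mu-V(t_0+\tau),\qquad \tilde w_t(\cdot,t_0)=-V'(t_0+\tau),
\end{gathered}
\end{equation}
with $\bar u$ evaluated at time $t+\tau(x)$. This is a strictly hyperbolic quasilinear equation with smooth coefficients. The data are $O(\delta)$ in $H^{s-2}\times H^{s-3}$, the parameters $\mu,\tau,\nabla\tau,\Delta\tau$ are $O(\delta)$ in $H^{s-3}$, and the solution for $z=0$ is zero. We use the classical theory of such equations \cite[Section~6.4]{hor}: a smooth solution exists locally, it can be continued as long as its $C^2$ norm stays small, and it satisfies the energy estimate in $H^k\times H^{k-1}$ for $k>2+N/2$. With $k=s-2$ and $\delta$ small, we obtain a smooth solution on a fixed interval slightly longer than $[t_0,t_1]$, whose derivatives up to order $s-2$ are $O(\delta)$ in $L^2(\R^N)$ uniformly in $t$. Since $s-2-\ell>N/2$, both $\tilde w$ and $w$ are $O(\delta)$ in $C^\ell$.

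For $|x|\ge R$ we have $\mu=\tau=0$, and $w$ has zero Cauchy data and satisfies $|bw_{tt}-\Delta w|\le C(|w|+|w_t|)$ with $b\ge1/4$. Hence $w=0$ for $|x|\ge R+2(t-t_0)$, $t\ge t_0$.

We have $\sigma V''(t_0)>0>\sigma V''(t_1)$, and $\sigma\bar u_t$ has a positive lower bound away from $t_0$ and $t_1$. As $w$ is small in $C^2$, the function $\sigma u_t(x,\cdot)$ is positive from $\Sigma_0$ up to a simple zero $t_1+\tau'(x)$. By the implicit function theorem, $\tau'$ is smooth and $O(\delta)$ in $C^{\ell-1}$. We put $q'=-f_1\tau'$ and define $\mu'$ by \eqref{nlb}. This proves everything except \eqref{quad}.

By Taylor's formula and \eqref{der}, the function $\tilde w$ satisfies the equation in \eqref{lin} with an error which is uniformly $O(\delta(\delta+d))$ and is supported in a fixed ball. Since
\begin{equation}\label{acc}
V'(t_i)=0,\qquad V''(t_i)=f_i/\bar b(t_i),
\end{equation}
the data in \eqref{flat} equal $(\mu,q)+O(\delta^2)$ in $C^1$. Expanding \eqref{nlb} at $t_1$, we similarly get $z'=(\tilde w,\bar b\tilde w_t)(\cdot,t_1)+O(\delta^2)$ in $C^1$. The energy estimate for \eqref{lin} now gives \eqref{quad}.
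\end{proof}

\subsection{Convexity}\label{sec:conv}

The above argument loses derivatives and cannot be iterated. We now show that there is in fact no loss, and that the highest derivatives essentially do not grow along a homogeneous stroke. As in the second order energy inequality of \cite[Section~II.4]{book}, the reason is that the slope of a convex branch increases in time.

\begin{proposition}\label{pconv}
In the situation of Proposition~\ref{pone}, with $\delta_0$ sufficiently small, we have
\begin{equation}\label{noloss}
\|z'\|_k\le C_0\|z\|_k\quad\text{for } k=s-1,\,s,
\end{equation}
where $C_0$ depends only on the stroke, and not on $\theta$ or $R$. If the stroke is homogeneous, then
\begin{equation}\label{top}
\|z'\|_s^2\le\|z\|_s^2+C\|z\|_s\big(\delta\|z\|_s+\|z\|_{s-1}\big).
\end{equation}
\end{proposition}

\begin{proof}
Put $Z=\bar bw$. From \eqref{eqw} we obtain
\begin{equation}\label{eqZ}
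Z_{tt}-\frac1b\Delta Z=H:=\frac{\bar b}{b}F+2\bar b_tw_t+\bar b_{tt}w-\frac1b\big(2\nabla\bar b\cdot\nabla w+w\Delta\bar b\big).
\end{equation}
We regard $H$ as a smooth function of $(x,t,\mu,Z,Z_t,\nabla Z)$. It vanishes when the last four arguments vanish. For a homogeneous stroke it is independent of $x$ and $\nabla Z$, and its derivative with respect to $Z_t$ vanishes for $\mu=Z=Z_t=0$, because there $\partial F/\partial w_t=-2\bar b_u\bar u_t=-2\bar b_t$.

Let $k\in\{s-1,s\}$. We denote by $|Z|_k$ the sum of the absolute values of all space-time derivatives of $Z$ of order at most $k$, and we put
\[
e_k^2=|Z|^2+\sum_{|\alpha|\le k-1}\big(|\partial^\alpha Z_t|^2+|\partial^\alpha\nabla Z|^2\big).
\]
If we differentiate \eqref{eqZ} at most $s-1=2\ell-3$ times, then each product given by the chain rule contains at most one derivative of $Z$ or $\mu$ of order greater than $\ell$. All the other derivatives of $Z$ and $\mu$ are $O(\delta)$ by \eqref{low} and the Sobolev embedding. Induction on the number of time derivatives thus gives the pointwise bound
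\begin{equation}\label{time}
|Z|_k\le C(e_k+|z|_{k-1})\quad\text{in } Q.
\end{equation}
For the same reason, $\vp=\partial^\alpha Z$ with $|\alpha|\le k-1$ satisfies $\vp_{tt}-\Delta\vp/b=r_\alpha$, where
\begin{align}
|r_\alpha|&\le C(|Z|_k+|z|_{k-1})&&\text{for every stroke},\label{ra}\\
|r_\alpha|&\le C(\delta|Z|_k+|Z|_{k-1}+|z|_{k-1})&&\text{for a homogeneous stroke}.\label{rb}
\end{align}
By \eqref{conv} and \eqref{nl} we have $b_t=b_uu_t\ge0$ in $Q$. Consequently,
\begin{equation}\label{ene}
\Big(\vp_t^2+\frac{|\nabla\vp|^2}b\Big)_t-2\,\mathrm{div}\Big(\frac{\vp_t\nabla\vp}b\Big)\le2\vp_tr_\alpha+\frac{2\vp_t\nabla\vp\cdot\nabla b}{b^2}.
\end{equation}

We next compare the traces of $Z$ with the pairs $z^0=z$ and $z^1=z'$. Let $z^i=(\mu^i,q^i)$, $\tau^i=-q^i/f_i$, and $b_i=\bar b(t_i)$, so that $b_0=1\le b_1$. Differentiating \eqref{nlb} along $\Sigma_i$ and using that $u_t=0$ there, we find
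\[
w=\mu^i+V(t_i)-V(t_i+\tau^i),\qquad w_t=-V'(t_i+\tau^i),\qquad \nabla w=\nabla\mu^i\qquad\text{on }\Sigma_i .
\]
Let $\psi$ stand for $w_t$ or $\nabla w$, and let $|\alpha|\le k-1$. The difference between $\partial^\alpha\big(\psi(x,t_i+\tau^i(x))\big)$ and $(\partial^\alpha\psi)(x,t_i+\tau^i(x))$ is a sum of products of one derivative of $\psi$ and at least one derivative of $\tau^i$, all of order at most $|\alpha|$. At most one factor has order $\ell$ or more, and the others are $O(\delta)$ by \eqref{low}. Near $\Sigma_i$ the function $\bar b$ is independent of $x$, and on $\Sigma_i$ we have $\bar b=b_i+O(\delta)$ and $\bar b_t=O(\delta)$. Together with \eqref{acc}, this yields
\begin{equation}\label{trace}
|Z-b_i\mu^i|+|\partial^\alpha Z_t-\partial^\alpha q^i|+|\partial^\alpha\nabla Z-b_i\partial^\alpha\nabla\mu^i|\le C\delta\,(|Z|_k+|z^i|_k)\quad\text{on }\Sigma_i .
\end{equation}
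For small $\delta$, it follows from \eqref{time} and \eqref{trace} that
\begin{equation}\label{equiv}
|Z|_k\le C|z|_k\ \text{ on }\Sigma_0,\qquad |z'|_k\le C|Z|_k\ \text{ on }\Sigma_1 .
\end{equation}

The region $Q$ is foliated by the surfaces $\Sigma_\lambda=\{t=(1-\lambda)(t_0+\tau^0)+\lambda(t_1+\tau^1)\}$, $\lambda\in[0,1]$, whose slopes are $O(\delta)$. If we integrate \eqref{ene} between $\Sigma_0$ and $\Sigma_\lambda$, each boundary term is the integral of $(1+O(\delta))(\vp_t^2+|\nabla\vp|^2/b)$ with respect to $x$. We sum over $|\alpha|\le k-1$, add the identity $(Z^2)_t=2ZZ_t$, and use \eqref{time}, \eqref{ra}, \eqref{equiv}, and Gronwall's lemma in $\lambda$. The result is
\begin{equation}\label{gron}
\sup_{\lambda\in[0,1]}\int_{\Sigma_\lambda}|Z|_k^2\dd x\le C\|z\|_k^2 ,
\end{equation}
and \eqref{noloss} follows from \eqref{equiv}. Only the smallness of the left-hand side of \eqref{low} and of $z$ in $C^\ell$ has been used here, so that $C_0$ does not depend on $R$.

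For a homogeneous stroke we have $\nabla b=O(\delta)$. We integrate \eqref{ene} over $Q$ for $|\alpha|=s-1$. By \eqref{rb} and \eqref{gron}, the right-hand side contributes at most $C\|z\|_s(\delta\|z\|_s+\|z\|_{s-1})$. In the boundary terms we use \eqref{trace} and $b=b_i+O(\delta)$, and obtain
\begin{align*}
\int_{\R^N}\big(|\partial^\alpha q'|^2+b_1|\partial^\alpha\nabla\mu'|^2\big)\dd x
&\le\int_{\R^N}\big(|\partial^\alpha q|^2+|\partial^\alpha\nabla\mu|^2\big)\dd x\\
&\quad+C\|z\|_s\big(\delta\|z\|_s+\|z\|_{s-1}\big).
\end{align*}
Since $b_1\ge1$, summation over $|\alpha|=s-1$ and \eqref{noloss} for $k=s-1$ give \eqref{top}.
\end{proof}

\subsection{Parametric resonance}\label{sec:res}

A \emph{cycle} is an ascending stroke followed by a descending one. A \emph{block} is a finite sequence of consecutive cycles whose strokes are all homogeneous and satisfy $|f_0|=|f_1|=1$. Blocks can be shifted in time and joined, and the force is then constant near every turning time. The product of the linear operators of the strokes in a block is a Fourier multiplier. Its symbol is a real $2\times2$ matrix $P(\omega)$ which depends continuously on the modulus $\omega$ of the frequency. We write all symbols and Fourier transforms of pairs in the coordinates $(y,y_t)=(B_{-1}\mu,q)$. By \eqref{liny}, $P(\omega)$ is obtained by solving
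\begin{equation}\label{ode}
y''+\omega^2\Big(\frac{y-y(t_j)}{\bar b(t)}+m(t)\,y(t_j)\Big)=0
\end{equation}
successively on the intervals $[t_j,t_{j+1}]$ of the strokes, where $m(t)=m_\sigma(V(t))$.

\begin{lemma}\label{lres}
{\rm(i)} There exists a block for which $P(1)$ has spectral radius greater than $1$.

{\rm(ii)} For every $\omega>0$, the matrices $P(\omega)$ of all blocks span the space of $2\times2$ matrices.
\end{lemma}

\begin{proof}
Let $m_*$ be a value of $m_{+1}$ or $m_{-1}$, and let $T_*>0$. Conditions (a) and (b) in Definition~\ref{dstr} allow a stroke to have any duration, and to spend all but an arbitrarily small fraction of it near any given point of $[-a,a]$. For each $n$ we can thus find a block of $n$ cycles of duration $T_*/n$ such that $|m(t)-m_*|\le1/n$ outside a set of measure $1/n$. For fixed initial data, the solutions of \eqref{ode} are bounded in $W^{2,\infty}(0,T_*)$ independently of $n$ by Gronwall's lemma. Hence $y-y(t_j)=O(1/n)$ on each stroke, and $y''+\omega^2m_*y\to0$ in $L^1(0,T_*)$. The matrices $P(\omega)$ of these blocks therefore converge to
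\begin{equation}\label{limit}
\exp\big(T_*A(\omega^2m_*)\big),\qquad A(\gamma)=\begin{pmatrix}0&1\\-\gamma&0\end{pmatrix}.
\end{equation}

By Lemma~\ref{lamp}, two different values $m'$, $m''$ of $m_*$ are available. As in the classical example of Meissner \cite{hill}, we take $\omega=1$ and the durations $\pi/(2\sqrt{m'})$ and $\pi/(2\sqrt{m''})$. The product of the two matrices \eqref{limit} is diagonal with entries $-\sqrt{m'/m''}$ and $-\sqrt{m''/m'}$. Joining two approximating blocks, we obtain (i).

The span in (ii) is a closed subspace which is stable under multiplication. It contains the matrices \eqref{limit} for all $T_*>0$, and hence also $A(\omega^2m')$ and $A(\omega^2m'')$. These two matrices span all matrices with zero diagonal, which in turn generate the whole matrix algebra.
\end{proof}

From now on, $P$ denotes the block from Lemma~\ref{lres}\,(i) as well as its linear operator and its symbol. Since the operator is bounded in the norm $\|\cdot\|_1$, the matrices $P(\omega)$ conjugated with $\mathrm{diag}(\sqrt{1+\omega^2},1)$ are uniformly bounded. The supremum $\lambda_*>1$ of their spectral radii over $\omega>0$ is thus finite. Reducing each of them to triangular form by a unitary transformation, we see that
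\begin{equation}\label{upper}
\|P^Mz\|_1\le CM\lambda_*^M\|z\|_1\qquad\text{for all integers } M\ge1 .
\end{equation}
We fix $\omega_0>0$ such that the spectral radius $\lambda_0$ of $P(\omega_0)$ satisfies
\begin{equation}\label{lam0}
\lambda_0>\lambda_*^{3/4},
\end{equation}
and a vector $\eta\in\R^N$ with $2|\eta|=\omega_0$.

\subsection{Change of frequency}\label{sec:freq}

Before passing to the next time scale, we have to move a part of the amplified wave from the frequency $2\eta$ to the frequency $\eta$. The dilation
\[
D(\mu,q)(x)=(\mu(2x),2q(2x))
\]
then brings it back to $2\eta$. To exclude cancellations with other frequencies we average over the phase $\theta$, in the spirit of Herman's lower bound for Lyapunov exponents \cite{her}. The Fourier transform is denoted by a hat.

\begin{lemma}\label{lfreq}
There exists a cycle with the following properties. Its ascending stroke has the wave vector $\eta$, an arbitrary phase $\theta$, and $f_0=1$, $f_1=-1$. Its descending stroke is homogeneous with $f_0=-1$, $f_1=1/4$. The linear operator $\mathcal T_\theta$ of the cycle satisfies
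\begin{equation}\label{avg}
\frac1{2\pi}\int_0^{2\pi}\ex^{\ii\theta}\,\widehat{D\mathcal T_\theta z}(2\eta)\dd\theta=\Gamma\,\hat z(2\eta)
\end{equation}
for all smooth $z$ with compact support, where $\Gamma\ne0$ is a complex $2\times2$ matrix.
\end{lemma}

\begin{proof}
A translation by a vector $x'$ replaces $\theta$ in \eqref{str} with $\theta+\eta\cdot x'$. The operator
\[
\mathcal T^\sharp z=\frac{\ex^{\ii\eta\cdot x}}{2\pi}\int_0^{2\pi}\ex^{\ii\theta}\,\mathcal T_\theta z\dd\theta
\]
therefore commutes with translations. By the finite speed of propagation it is continuous on $C^\infty(\R^N;\mathbb C^2)$, so that it is the convolution with a compactly supported distribution. Let $\Gamma^\sharp$ be the value of its symbol at $2\eta$. Since $\widehat{Dz}(2\eta)=2^{-N}\mathrm{diag}(1,2)\hat z(\eta)$, identity \eqref{avg} holds with $\Gamma=2^{-N}\mathrm{diag}(1,2)\Gamma^\sharp$.

We have to arrange that $\Gamma^\sharp\ne0$. We take the descending stroke so short that its matrix for \eqref{ode} with $\omega=|\eta|$ is close to the identity, and hence invertible. For the ascending stroke we choose $t_1-t_0<\pi/\omega_0$ and $\beta=\ve\beta_0$ with $\beta_0\ge0$, $\beta_0\not\equiv0$. Consider the data $y=0$, $y_t=\ex^{2\ii\eta\cdot x}$ at $t_0$, for which \eqref{liny} reads $y_{tt}=\Delta(y/\bar b)$. The solution depends smoothly on $\ve$. For $\ve=0$ it equals $y_0(t)\ex^{2\ii\eta\cdot x}$, and the coefficient of $\ex^{-\ii\theta}$ in its Fourier series with respect to $\theta$ is $\ve y_1(t)\ex^{\ii\eta\cdot x}+O(\ve^2)$, where
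\begin{align*}
y_0''+\frac{\omega_0^2}{\bar b}y_0&=0,&& y_0(t_0)=0,\quad y_0'(t_0)=1,\\
y_1''+\frac{|\eta|^2}{\bar b}y_1&=\frac{|\eta|^2\,\bar b_u}{2\bar b^2}\beta_0y_0,&& y_1(t_0)=y_1'(t_0)=0 .
\end{align*}
Here $\bar b\ge1$ and $\bar b_u>0$ are evaluated for $\ve=0$. By Sturm's comparison theorem, $y_0$ is positive in $(t_0,t_1]$, and so is the kernel in the variation of constants formula for $y_1$. Hence $y_1(t_1)>0$, and $\Gamma^\sharp\ne0$ for small $\ve>0$.
\end{proof}

\subsection{Growing orbits}\label{sec:orb}

A \emph{stage} consists of a block $P'$, followed by $M$ copies of $P$, a block $P''$, and the cycle from Lemma~\ref{lfreq}. We denote its duration by $S$ and the (even) number of its strokes by $J$, and we place it on the time interval $[S,2S]$. We associate with it the linear operator
\[
L_\theta=D\,\mathcal T_\theta\,P''P^MP' .
\]

The blocks $P',P''$ are chosen as follows. Since $\Gamma\ne0$, Lemma~\ref{lres}\,(ii) provides four pairs $(P',P'')$, independent of $M$, for which the matrices $P'(\omega_0)\Gamma P''(\omega_0)$ form a basis of the space of complex $2\times2$ matrices. The bilinear form $\mathrm{tr}(XY)$ is nondegenerate, and the norm of $P(\omega_0)^M$ is at least $\lambda_0^M$. For each $M$, one of the four pairs therefore satisfies
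\begin{equation}\label{lower}
|\mathrm{tr}\,\Pi|\ge c\lambda_0^M,\qquad \Pi=\Gamma P''(\omega_0)P(\omega_0)^MP'(\omega_0),
\end{equation}
with $c>0$ independent of $M$. We take this pair.

Let $X$ be the space of smooth real pairs $z$ which vanish for $|x|\ge2S$. Suppose that the $J+1$ turning amplitudes of the stage are changed by at most $d$, and that the strokes are detuned accordingly. For small $d$ and small $z\in X$, we apply Proposition~\ref{pone} to the strokes one after the other, then apply $D$, and call the result $\Phi(z)$. The pair obtained at a turning time $t_j$ vanishes for $|x|\ge2t_j$, so that $\Phi(z)\in X$. Likewise, $L_\theta$ maps $X$ into $X$.

\begin{lemma}\label{lstage}
We can choose $M$ and constants $K>1$, $C_1\ge1$, $\delta_1>0$ such that for all $\theta$, all $d\le\delta_1$, and all $z\in X$ with $\|z\|_s\le\delta_1$ we have
\begin{align}
\|L_\theta z\|_1&\le\tfrac12K^2\|z\|_1,\label{s1}\\
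\|\Phi(z)\|_s&\le\tfrac12K\|z\|_s+C_1\|z\|_1,\label{s2}\\
\|\Phi(z)-L_\theta z\|_1&\le C_1\|z\|_s(\|z\|_s+d).\label{s3}
\end{align}
Furthermore, there exists $z^*\in X$ such that
\begin{equation}\label{s4}
\gamma_\nu:=K^{-\nu}\max_{\theta_1,\dots,\theta_\nu}\|L_{\theta_\nu}\cdots L_{\theta_1}z^*\|_1\to\infty\quad\text{as }\nu\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
Put $K=\lambda_*^{2M/3}$. Then \eqref{s1} follows from \eqref{upper} for large $M$. Inequality \eqref{s3} follows from \eqref{quad} and \eqref{noloss}, with $C_1$ and $\delta_1$ depending on $M$.

Let $\tilde z$ be the pair obtained from $z$ just before the last cycle. All strokes up to this point are homogeneous, and \eqref{noloss}--\eqref{top} give
\[
\|\tilde z\|_s^2\le\|z\|_s^2+C(M)\|z\|_s\big(\|z\|_s^2+\|z\|_{s-1}\big).
\]
We use the interpolation inequality $\|z\|_{s-1}\le\ve\|z\|_s+C(\ve)\|z\|_1$. If $\ve$ and $\delta_1$ are small depending on $M$, we get $\|\tilde z\|_s\le2\|z\|_s+C(M)\|z\|_1$. By \eqref{noloss}, the last cycle and the dilation increase the norm by a factor independent of $M$. This proves \eqref{s2} for large $M$.

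Finally, by \eqref{lam0} and \eqref{lower}, for large $M$ the matrix $\Pi$ has an eigenvalue $\Lambda$ with $|\Lambda|>K$. Since $\eta\ne0$, the vector $\hat z(2\eta)$ takes all values in $\mathbb C^2$ as $z$ runs through $X$, and we choose $z^*$ for which it is a corresponding eigenvector. By repeated use of \eqref{avg}, the mean value over all phases of
\[
\ex^{\ii(\theta_1+\dots+\theta_\nu)}\big(L_{\theta_\nu}\cdots L_{\theta_1}z^*\big)^{\wedge}(2\eta)
\]
equals $\Lambda^\nu\widehat{z^*}(2\eta)$. As $|\hat z(2\eta)|\le C\|z\|_1$ for $z\in X$, we obtain \eqref{s4}.
\end{proof}

The stage is now fixed. We shall use copies of it indexed by $n=0,-1,-2,\dots$. The amplitudes have to decrease slightly, so that Lemma~\ref{lmem} remains applicable to the perturbed solutions. For a small $d>0$ we put
\begin{equation}\label{amp}
a_j=a-dK^{(j/J)-1}\qquad\text{for integers } j\le J .
\end{equation}
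The $n$-th stage has the turning amplitudes $a_{nJ},\dots,a_{(n+1)J}$, and is thus detuned by at most $dK^n$. We denote the corresponding map by $\Phi_{n,\theta}$. The following step is a bootstrap argument with two norms, of the kind used by Guo and Strauss \cite{gs}.

\begin{proposition}\label{porb}
There exist $d\in(0,a/2)$, $\ve_0>0$, and $C_2>0$ such that for infinitely many integers $\nu>0$ we can find phases $\theta_{-\nu},\dots,\theta_{-1}$ with the following property. For every $\ve\in(0,\ve_0]$ there are $z_{-\nu},\dots,z_0\in X$ such that
\[
z_{n+1}=\Phi_{n,\theta_n}(z_n)\ \text{ for } n<0,\qquad \|z_n\|_s\le C_2\ve K^n\le\delta_1\ \text{ for } n\le0,\qquad \|z_0\|_1\ge\frac\ve2 .
\]
\end{proposition}

\begin{proof}
By \eqref{s4}, there are infinitely many $\nu$ such that $\gamma_\nu\ge\gamma_j$ for $0\le j\le\nu$ and $\gamma_\nu\ge\|z^*\|_s$. For such $\nu$, let $\theta_{-\nu},\dots,\theta_{-1}$ be phases at which the maximum in \eqref{s4} is attained. Put $\zeta_{-\nu}=z^*/(K^\nu\gamma_\nu)$ and $\zeta_{n+1}=L_{\theta_n}\zeta_n$. Then
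\[
\|\zeta_{-\nu}\|_s\le K^{-\nu},\qquad \|\zeta_n\|_1\le K^n,\qquad \|\zeta_0\|_1=1 .
\]
Let $C_2=4C_1$, and choose $d$ and $\ve_0$ such that $C_2\ve_0+d\le\min\{\delta_1,1/(4C_1C_2)\}$. Starting from $z_{-\nu}=\ve\zeta_{-\nu}$, we prove by induction that
\begin{equation}\label{ind}
\|z_n\|_s\le C_2\ve K^n,\qquad \|z_n-\ve\zeta_n\|_1\le\frac\ve2K^{2n}.
\end{equation}
If \eqref{ind} holds for some $n<0$, then $\|z_n\|_1\le2\ve K^n$, and \eqref{s1}--\eqref{s3} yield
\begin{align*}
\|z_{n+1}\|_s&\le\tfrac12C_2\ve K^{n+1}+2C_1\ve K^n\le C_2\ve K^{n+1},\\
\|z_{n+1}-\ve\zeta_{n+1}\|_1&\le\frac\ve4K^{2n+2}+C_1C_2\ve(C_2\ve+d)K^{2n}\le\frac\ve2K^{2n+2}.
\end{align*}
The lower bound for $\|z_0\|_1$ follows from \eqref{ind} with $n=0$.
\end{proof}

\section{Proof of Theorem~\ref{t1}}\label{sec:proof}

We first work in $\R^N$. Equations \eqref{e0} and \eqref{nl} are invariant under the scaling
\begin{equation}\label{scal}
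u(x,t)\mapsto u(x/\lambda,t/\lambda),\qquad f(x,t)\mapsto\lambda^{-2}f(x/\lambda,t/\lambda).
\end{equation}
We use it with $\lambda=2^n$ to move the $n$-th stage to the interval $[2^nS,2^{n+1}S]$. The turning times then form an increasing sequence $t_j$, $j\le J$, with $t_0=S$ and $t_{j-J}=t_j/2$. In particular, $t_{j+1}\le2t_j$. The stroke on $[t_j,t_{j+1}]$ has the direction $\sigma_j=(-1)^j$ and starts at $p_j=-\sigma_ja_j$. Since each stage begins with the force $1$ and ends with the force $1/4$ before scaling, the forces of adjacent strokes agree near all turning times. For the same reason, the dilation $D$ identifies the last turning surface and turning value of one stage with the first ones of the next stage.

Consider the orbits from Proposition~\ref{porb}, continued through the stage $n=0$ with $\theta_0=0$, and let $\ve$ run through a sequence tending to $0$. We let $\nu\to\infty$. By \eqref{low}, \eqref{noloss}, the Arzel\`a-Ascoli theorem, and a diagonal argument, there is a subsequence along which each phase $\theta_n$ converges, and along which, for each $\ve$ and each stroke, the turning surfaces, the turning values, and the solutions converge in $C^2$. The limit phases do not depend on $\ve$. Let $W$ and $\bar f$ be the functions on $\R^N\times(0,2S)$ composed of the strokes with these phases and of their forces, respectively.

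For each $\ve$ we have obtained surfaces $\Sigma_j=\{t=t_j+\tau_j(x)\}$, functions $\mu_j(x)$, and $C^2$ functions $u_j$ on the regions $Q_j$ between $\Sigma_j$ and $\Sigma_{j+1}$, such that
\begin{equation}\label{chain}
\begin{gathered}
E_{\sigma_j}(u_j,p_j+\mu_j)_{tt}-\Delta u_j=\bar f,\qquad \sigma_j(u_j)_t\ge0\qquad\text{in } Q_j,\\
u_j=p_i+\mu_i,\quad (u_j)_t=0\qquad\text{on }\Sigma_i,\quad i=j,\,j+1 .
\end{gathered}
\end{equation}
We have $\mu_j=\tau_j=0$ for $|x|\ge2t_j$, and $u_j=W$ for $|x|\ge2t_{j+1}$. Moreover,
\begin{equation}\label{size}
|\mu_j|+|\tau_j|/t_j\le C\ve K^{j/J},\qquad (\mu_0,\tau_0)\not\equiv0,
\end{equation}
and the rescaled form of \eqref{low} holds with $\delta\le C\ve K^{j/J}$.

The next step is to cut off $W$ in space. Let $\chi$ be a smooth radial nonincreasing function such that $\chi=1$ for $|x|\le1$ and $\chi=0$ for $|x|\ge2$. We put
\[
A_j(x)=a\,\chi\Big(\frac x{20t_j}\Big)-(a-a_j)\,\chi\Big(\frac x{10t_j}\Big),\qquad \hat p_j(x)=-\sigma_jA_j(x),
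\]
and define
\[
u^0=\hat p_j+(\hat p_{j+1}-\hat p_j)\,\frac{W-p_j}{p_{j+1}-p_j}\qquad\text{for } t\in[t_j,t_{j+1}].
\]
Then $u^0=0$ for $|x|\ge80t$. For $t\in[t_j,t_{j+1}]$ and $|x|\le10t_j$, and in particular for $|x|\le5t$, we have $A_j=a_j$, $A_{j+1}=a_{j+1}$, and $u^0=W$.

Fix $x\ne0$. The sequence $A_j(x)\in[0,a]$ vanishes for large negative $j$, and it is nondecreasing as long as $\chi(x/(10t_j))=0$. From the first index for which $\chi(x/(10t_j))>0$, we have $\chi(x/(20t_j))=1$, and the sequence is nonincreasing by \eqref{amp}. Hence Lemma~\ref{lmem} applies to $u^0(x,\cdot)$. On each stroke, the first and second derivatives of $u^0$ are bounded by $C/t$ and $C/t^2$, respectively, and $u^0_t$ vanishes at the turning times. By \eqref{Gt}, the function $G[u^0]_t$ is therefore locally Lipschitz continuous in $t>0$, and
\[
f:=(u^0+G[u^0])_{tt}-\Delta u^0
\]
is a function such that $|f|\le C/t^2$. It vanishes for $|x|>80t$. By the last assertion of Lemma~\ref{lmem}, it coincides with $\bar f$ for $|x|<5t$. It does not depend on $\ve$.

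We now define $u^\ve$ in $Q_j$ by
\[
u^\ve=u_j\ \text{ for } |x|<2t_{j+1},\qquad u^\ve=u^0\ \text{ for } |x|\ge2t_{j+1}.
\]
Both expressions equal $W$ for $2t_{j+1}\le|x|\le10t_j$, so that $u^\ve\in C^2(Q_j)$. For small $\ve$, the part of $Q_j$ where $|x|<2t_{j+1}$ lies in the cone $|x|<5t$. The function $u^\ve(x,\cdot)$ is monotone between consecutive surfaces, and on $\Sigma_j$ it takes the value $\hat p_j+\mu_j$. Its amplitudes are thus $A_j^\ve=A_j-\sigma_j\mu_j$. If $|x|\ge2t_{j+1}$, then $A_j^\ve=A_j$ and $A_{j+1}^\ve=A_{j+1}$. If $|x|<2t_{j+1}$, then by \eqref{amp} and \eqref{size}
\[
A_j^\ve-A_{j+1}^\ve\ge\big(d(K^{1/J}-1)K^{-1}-C\ve\big)K^{j/J}>0,
\]
provided $\ve$ is small. Consequently, the sequence $A_j^\ve(x)$ is also first nondecreasing and then nonincreasing, and it takes values in $[0,a]$. In particular, $|u^\ve|\le a<U$, and Lemma~\ref{lmem} shows that in $Q_j$
\[
(u^\ve+G[u^\ve])_t=\begin{cases}E_{\sigma_j}(u_j,p_j+\mu_j)_t&\text{for } |x|<2t_{j+1},\\ (u^0+G[u^0])_t&\text{for } |x|\ge2t_{j+1}.\end{cases}
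\]
By \eqref{chain} and the definition of $f$, the function $u^\ve$ satisfies \eqref{e0} a.\,e. in each $Q_j$. On both sides of $\Sigma_j$ we have $u^\ve_t=(u^\ve+G[u^\ve])_t=0$ and $\nabla u^\ve=\nabla(\hat p_j+\mu_j)$. No singular terms thus appear on the surfaces, and \eqref{e0} holds in the sense of distributions in $\R^N\times(0,3S/2)$.

The functions $u^\ve$ and $f$ satisfy \eqref{rate} with $t_*=0$ and vanish for $|x|>80t$. Hence, at time $t$, the norms of $u^\ve_t$, $G[u^\ve]_t$, and $\nabla u^\ve$ in $L^2(\R^N)$ are bounded by $Ct^{(N/2)-1}$, and the norm of $f$ is bounded by $Ct^{(N/2)-2}$. Since $N\ge3$, the first bound tends to zero as $t\to0$, and the second one is integrable. Integrating \eqref{e0} from $t'$ to $t$ and letting $t'\to0$, we obtain \eqref{es}. Thus $u^\ve$ is a strong solution in $\R^N\times(0,3S/2)$, and so is $u^0$.

We have $|u^\ve-u^0|\le C\ve$. On the other hand, $u^\ve\ne u^0$. Indeed, otherwise $u^0_t$ would vanish on $\Sigma_0$, which implies first $\tau_0=0$ and then $\mu_0=0$, contrary to \eqref{size}. Infinitely many of the solutions $u^\ve$ are therefore distinct.

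Finally, we apply \eqref{scal} with a small $\lambda$, which preserves \eqref{rate} and multiplies the norm of $f$ in $L^1(L^2)$ by $\lambda^{(N/2)-1}$. We translate the vertex of the cone to $(x_*,t_*)$ with $x_*\in\Omega$ and $t_*=T-3\lambda S/2$, and extend all functions by zero for $t<t_*$. For small $\lambda$ their supports stay in a compact subset of $\Omega$. If $\Omega=\R^N$, or if $T$ is small, the construction can instead be scaled so that $t_*=0$; in that case the norm of $f$ is $O(T^{(N/2)-1})$, and its smallness requires $T$ to be small. This completes the proof of (i).

\medskip

It remains to prove (ii). Let $u$ and $\tilde u$ be strong solutions with plays $\xi^r$ and $\tilde\xi^r$, and let $w=\tilde u-u$. We take $y=\tilde u-\tilde\xi^r$ in \eqref{play} for $u$, and $y=u-\xi^r$ in \eqref{play} for $\tilde u$. Since $\rho>0$ in $D_U$, we get
\begin{align*}
\big(\rho(r,\tilde\xi^r)\tilde\xi^r_t-\rho(r,\xi^r)\xi^r_t\big)w
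&\ge\big(\rho(r,\tilde\xi^r)\tilde\xi^r_t-\rho(r,\xi^r)\xi^r_t\big)(\tilde\xi^r-\xi^r)\\
&=\frac{\partial\Psi^r}{\partial t}+\xi^r_t\int_{\xi^r}^{\tilde\xi^r}\big(\rho(r,v)-\rho(r,\xi^r)\big)\dd v
\ge\frac{\partial\Psi^r}{\partial t}-\frac{\rho_1}{\rho_0}|u_t|\Psi^r,
\end{align*}
where
\[
\Psi^r=\int_{\xi^r}^{\tilde\xi^r}(v-\xi^r)\rho(r,v)\dd v\ge\frac{\rho_0}2|\tilde\xi^r-\xi^r|^2 .
\]
We test the difference of the equations \eqref{es} by $w$. The function
\[
\mathcal E(t)=\int_\Omega\Big(\frac12w^2+\frac12\Big|\nabla\int_0^tw\dd t'\Big|^2+\int_0^U\Psi^r\dd r\Big)\dd x
\]
then satisfies $\mathcal E'\le0$ if $\rho_1=0$, and $\mathcal E'\le(\rho_1/\rho_0)(h(t)+c/t)\mathcal E$ in the other case. As $u_t$, $\tilde u_t$, and $\nabla w$ belong to $L^\infty(0,T;L^2(\Omega))$, we have $\mathcal E(t)\le Ct^2$. With $\kappa=c\rho_1/\rho_0<2$ (and $\kappa=0$ if $\rho_1=0$), Gronwall's lemma gives $\mathcal E(t)\le C(t/t')^\kappa(t')^2$ for $0<t'<t$. Letting $t'\to0$, we conclude that $\tilde u=u$.\hfill$\square$

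\end{document}
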